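\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\la}{\lambda}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\mex}{mex}
\DeclareMathOperator{\crank}{crank}

\title{Bijective refinements of the generalized crank--mex identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An identity of Hopkins, Sellers and Stanton, proved bijectively by Konan, relates the partitions with crank at least $j$ to the parity of a generalized mex. Andrews--Newman ($j=0$) and Andrews--Hopkins ($j=1$) refined it by the number of parts greater than $1$. We give a refinement for every $j\geq 0$ which contains both results, and we prove it by a direct bijection. The case $j=0$ is the combinatorial proof requested by Andrews and Newman. A second family of bijections refines the identity for crank at least $-j$. Finally, for every bound on the crank, we determine all the additive statistics that have the same distribution on the two sides.
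\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of art}

Let $\la=(\la_1,\ldots,\la_s)$ be a partition, that is, a list of integers $\la_1\geq\cdots\geq\la_s\geq1$ called its parts. Its weight is $|\la|=\la_1+\cdots+\la_s$ and its length is $s$. We put $\la_0=\infty$ and $\la_i=0$ for $i>s$, and we use exponents for repeated parts. Let $\omega(\la)$ be the number of parts equal to $1$, let $\beta(\la)$ be the number of parts greater than $1$, and let $\eta(\la)$ be the number of parts greater than $\omega(\la)$. For a set $\mathcal S$ of partitions, $\mathcal S(n)$ is the set of its elements of weight $n$. The symbol $\chi(\cdot)$ is $1$ when its argument holds and $0$ otherwise.

The crank, predicted by Dyson \cite{D44} and found by Andrews and Garvan \cite{AG88}, is
$$
\crank(\la)=\begin{cases}\la_1&\text{if }\omega(\la)=0,\\ \eta(\la)-\omega(\la)&\text{if }\omega(\la)>0.\end{cases}
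$$
For $m\in\mathbb Z$, let $\C_{\geq m}$ be the set of partitions with crank at least $m$. For $j\geq0$, let $\mex_j(\la)$ be the least integer greater than $j$ missing from $\la$, so that $\mex_0$ is the usual mex. Set
$$
\M_j=\{\la:\ \mex_j(\la)-j\text{ is odd}\},\qquad \A_j=\{\la\in\M_j:\ j\text{ is a part of }\la\},
$$
with the convention $\A_0=\M_0$. Andrews and D.~Newman \cite{AN20} and Hopkins and Sellers \cite{HS20} discovered the case $j=0$ of the following identity, and the general case is from \cite{HSS22}.

\begin{theo}[Hopkins--Sellers--Stanton]\label{theo:HSS}
For $j\geq0$ and $n\geq2$, the sets $\A_j(n)$ and $\C_{\geq j}(n)$ have the same size.
\end{theo}

The companion identity $\sharp\M_j(n)=\sharp\C_{\geq-j}(n)$ appears in \cite[Theorem 3.2]{HS24}. Konan \cite{K23} proved Theorem \ref{theo:HSS} by composing three bijections. The first is an iterative algorithm, the second rests on work of Hopkins, Sellers and Yee \cite{HSY}, and the third is an involution of Berkovich and Garvan \cite{BG02}. Since then, two cases of Theorem \ref{theo:HSS} have been refined, in \cite[Theorem 2]{AN25} and \cite[Theorem 1]{AH26}.

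\begin{theo}[Andrews--M.~Newman]\label{theo:AN}
For all $n$ and $k$, the sets $\A_0(n)$ and $\C_{\geq0}(n)$ contain the same number of partitions with $k$ parts greater than $1$.
\end{theo}

\begin{theo}[Andrews--Hopkins]\label{theo:AH}
For $n\geq2$ and $k\geq0$, the partitions in $\A_1(n)$ with $k$ parts greater than $1$ are as many as the partitions in $\C_{\geq1}(n)$ with $k+1$ parts greater than $1$.
\end{theo}

Here $\A_1$ is the set of partitions with even mex. Theorem \ref{theo:AH} has a bijective proof in \cite{AH26}. Theorem \ref{theo:AN} was proved with $q$-series, and its authors asked for a combinatorial proof. Andrews and Hopkins \cite[Section 4]{AH26} showed that the intermediate sets in Konan's proof for $j=0$ cannot serve this purpose, and they left the question open.

\subsection{Statement of results}

One would like to extend Theorems \ref{theo:AN} and \ref{theo:AH} to every $j$ with the statistic $\beta$ on both sides. This fails for each $j\geq2$. Indeed, the partitions of $2j+3$ with $\beta=2$ are as follows.
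\begin{itemize}
\item In $\A_j$ there are $j+1$ of them. They consist of $j$, a part $a\in\{2,\ldots,j+3\}\setminus\{j+1\}$, and ones.
\item In $\C_{\geq j}$ there are only $j$ of them, namely $(2j+3-a,a)$ for $2\leq a\leq j+1$.
\end{itemize}
The extension becomes true after one correction.

\begin{deff}\label{def:eps}
Let $j\geq0$ and $\nu\in\C_{\geq j}$. If $j\leq1$ or $\omega(\nu)=0$, set $\varepsilon_j(\nu)=0$. Otherwise, let $e$ be the least positive integer with $\nu_{e+j}\leq e$, and set
$$\varepsilon_j(\nu)=(\nu_{e+1}-e)-(j-1).$$
\end{deff}

\begin{theo}\label{theo:main}
For every $j\geq0$, there is an explicit weight-preserving bijection $\Upsilon_j:\A_j\setminus\{(1)\}\to\C_{\geq j}$ such that $\nu=\Upsilon_j(\la)$ satisfies
$$\beta(\la)+\chi(j=1)=\beta(\nu)+\varepsilon_j(\nu).$$
\end{theo}

This contains Theorems \ref{theo:HSS}, \ref{theo:AN} and \ref{theo:AH}, and the map $\Upsilon_0$ answers the question of Andrews and Newman. For negative bounds on the crank, no correction is needed and more statistics are preserved.

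\begin{theo}\label{theo:neg}
For every $j\geq0$, there is an explicit bijection $\Theta_j:\M_j\to\C_{\geq-j}$ which preserves the weight, the number of parts greater than $j+1$, and the multiplicity of each of the parts $2,\ldots,j$.
\end{theo}

The counting statement behind Theorem \ref{theo:neg} can also be reached by following these statistics through Konan's maps and passing to complements. The map $\Theta_j$ involves no complementation, and neither $\Theta_j$ nor $\Upsilon_j$ uses the involution principle.

Call a statistic \emph{additive} if it has the form $f(\la)=\sum_{i}f(\la_i)$, the sum being over the parts of $\la$, for a function $f:\mathbb Z_{\geq1}\to\mathbb R$. The weight, the length, $\beta$ and the multiplicities are additive. Among such statistics, Theorems \ref{theo:main} and \ref{theo:neg} cannot be improved.

\begin{theo}\label{theo:opt}
Let $f$ be an additive statistic.
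\begin{enumerate}
\item Let $j\geq0$. Then $f$ has the same distribution on $\M_j(n)$ and $\C_{\geq-j}(n)$ for all $n\geq0$ if and only if $f$ is a linear combination of the statistics listed in Theorem \ref{theo:neg}.
\item Let $j\geq1$ and $c\in\mathbb R$. Then $f+c$ on $\A_j(n)$ and $f$ on $\C_{\geq j}(n)$ have the same distribution for all $n\geq2$ if and only if
\begin{enumerate}
\item $j=1$ and $f-c\beta$ is a multiple of the weight, or
\item $j\geq2$, $c=0$ and $f$ is a multiple of the weight.
\end{enumerate}
\end{enumerate}
\end{theo}

In particular, for $j\geq2$ the term $\varepsilon_j$ cannot be avoided by trading $\beta$ for another nontrivial additive statistic.

Our bijections are described with Durfee rectangles.

\begin{deff}\label{def:frame}
We say that $\la$ has the \emph{frame} $h\times w$ if $\la_h\geq w\geq\la_{h+1}$. Its Ferrers diagram then consists of a rectangle with $h$ rows of length $w$, some \emph{side columns} of height at most $h$ to the right of the rectangle, and some \emph{lower rows} of length at most $w$ beneath it. The multisets of side columns and of lower rows can be chosen freely, and they determine $\la$.

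For $r\geq0$, let $d_r(\la)=\max\{i\geq0:\la_i\geq i+r\}$. Thus $d_r(\la)=d$ if and only if $\la$ has the frame $d\times(d+r)$. Let $\F_r$ be the set of partitions $\mu$ such that $\mu_i\neq i+r$ for all $i\geq1$. A partition $\mu$ lies in $\F_r$ and has $d_r(\mu)=d$ if and only if it has the frame $d\times(r+d+1)$ with no lower row of length $r+d+1$.
\end{deff}

\begin{deff}\label{def:kappa}
Let $\mu\in\F_r$ and $d=d_r(\mu)$, and consider the frame $d\times(r+d+1)$. For $1\leq a\leq d$, let $N_a$ be the number of lower rows of length $r+a$, and let $N_{2d+1-a}$ be the number of side columns of height $a$. We call $(N_1,\ldots,N_{2d})$ the \emph{word} of $\mu$, and we put $N_{2d+1}=0$. Set
$$\kappa_r(\mu)=\min\{i\geq0:\ N_{2i+1}\leq N_{d+1+i}\}.$$
The inequality holds for $i=d$, so $\kappa_r(\mu)\leq d$.
\end{deff}

The word is an arbitrary element of $\mathbb Z_{\geq0}^{2d}$. Together with the parts at most $r$, it determines $\mu$. Theorems \ref{theo:main} and \ref{theo:neg} both rely on the next result.

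\begin{theo}\label{theo:key}
For $r\geq0$, there is an explicit bijection $\Phi_r:\M_r\to\F_r$ which preserves the weight, the length and the parts at most $r$, and satisfies
$$\mex_r(\la)=r+1+2\kappa_r(\Phi_r(\la)).$$
\end{theo}

A bijection with these three preservation properties is due to Konan \cite{K23}. We obtained $\Phi_r$ by merging consecutive iterations of his algorithm, and the idea of exchanging two parts of the staircase below the mex for one more row of the rectangle is his. What we add is a description in one pass, the statistic $\kappa_r$, and a proof that needs no termination argument.

Section \ref{sec:bij} describes $\Phi_r$ and its inverse, and Section \ref{sec:well} proves Theorem \ref{theo:key}. Theorems \ref{theo:neg}, \ref{theo:main} and \ref{theo:opt} are proved in Sections \ref{sec:neg}, \ref{sec:main} and \ref{sec:opt} respectively. Section \ref{sec:conclusion} assembles the maps, gives examples, and applies them to two questions of Hopkins and Sellers.

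\section{Bijection for Theorem \ref{theo:key}}\label{sec:bij}

Fix $r\geq0$. For $0\leq k\leq d$, set
$$
\M_r^{d,k}=\{\la:\ \mex_r(\la)=r+2k+1,\ d_{r+2k+1}(\la)=d-k\},\qquad
\F_r^{d,k}=\{\mu\in\F_r:\ d_r(\mu)=d,\ \kappa_r(\mu)=k\}.
$$
Then $\M_r$ is the disjoint union of the sets $\M_r^{d,k}$, and $\F_r$ is the disjoint union of the sets $\F_r^{d,k}$. In this section and the next one, we fix $d$ and $k$ and write $e=d-k$.

\subsection{From $\M_r^{d,k}$ to $\F_r^{d,k}$}\label{sec:Phi}

A partition $\la\in\M_r^{d,k}$ has the frame $e\times(r+d+k+1)$. Its first $e$ parts exceed $r+2k+1$, so all its parts at most $r+2k$ are lower rows. We obtain $\Phi_r(\la)$ in three steps.
\begin{enumerate}
\item Delete one lower row of each of the lengths $r+2,r+4,\ldots,r+2k$.
\item For $i=k,k-1,\ldots,0$, in this order, perform \emph{cut $i$}: split every lower row of length $r+d+1+i$ into a lower row of length $r+2i+1$ and a side column of height $d-i$.
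\item Arrange the side columns and the lower rows around a rectangle $d\times(r+d+1)$, which replaces the original one.
\end{enumerate}
If $k=d$, then cut $d$ does nothing, because $r+2d+1=\mex_r(\la)$ is not a part.

We encode $\la$ as follows. After step (1), let $n_a$ be the number of lower rows of length $r+a$, for $1\leq a\leq d+k+1$. Let $c_h$ be the number of side columns of height $h$, for $1\leq h\leq e$, and put $c_0=0$. These non-negative integers are subject only to the conditions
\begin{equation}\label{eq:cond}
n_{2i+1}\geq1\quad(0\leq i<k),\qquad n_{2k+1}=0.
\end{equation}
Together with the parts at most $r$, they determine $\la$.

\subsection{From $\F_r^{d,k}$ to $\M_r^{d,k}$}

Let $\mu\in\F_r^{d,k}$ have the word $(N_1,\ldots,N_{2d})$. Define $\Psi_r(\mu)$ to be the partition with the same parts at most $r$ as $\mu$ and with the encoding
\begin{equation}\label{eq:inv}
\begin{cases}
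c_h=N_{2d+1-h}&\text{for }1\leq h<e,\\
c_e=N_{d+k+1}-N_{2k+1},\quad n_{d+k+1}=N_{2k+1},\quad n_{2k+1}=0,\\
n_{2i+1}=N_{2i+1}-N_{d+1+i}&\text{for }0\leq i<k,\\
n_a=N_a&\text{for }a\leq d+k,\ a\notin\{1,3,\ldots,2k+1\}.
\end{cases}
\end{equation}
For $e=0$, the second line says $c_0=n_{2d+1}=0$.

\begin{ex}
Take $r=1$ and the partition $\la=(11,8,7,7,5,5,4,3,2,2)$ used in \cite{K23}. Here $k=2$, $e=2$ and $d=4$, and the frame is $2\times8$, with three side columns of height $1$. Step (1) leaves the lower rows $7,7,5,4,2,2$. Only cut $1$ has an effect: each $7$ becomes a row of length $4$ and a column of height $3$. With the rectangle $4\times6$ we get
$$\Phi_1(\la)=(11,8,8,6,5,4,4,4,2,2),$$
which is also the output of Konan's algorithm. The word is $(2,0,3,1,0,2,0,3)$. Since $N_1>N_5$, $N_3>N_6$ and $N_5\leq N_7$, we recover $k=2$.
\end{ex}

\section{Proof of the well-definedness of the bijection}\label{sec:well}

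\subsection{The map $\Phi_r$ is well defined and preserves the statistics}\label{sec:welldef}

Let $0\leq i\leq k$ with $i<d$. A cut $i'$ creates rows of length $r+d+1+i$ only if $2i'=d+i$, and then $i'>i$. So all the rows of this length exist before cut $i$, and cut $i$ removes them. Hence, after step (2), every lower row has length at most $r+d$, and every side column has height at most $d$. Step (3) therefore gives a partition $\mu\in\F_r$ with $d_r(\mu)=d$.

A cut changes neither the number of cells nor the number of lower rows. The new rectangle has $d=e+k$ rows, which makes up for the $k$ rows deleted in step (1). Moreover,
$$e(r+d+k+1)+\sum_{i=1}^k(r+2i)=(d-k)(r+d+k+1)+k(r+k+1)=d(r+d+1).$$
Thus $\mu$ has the same weight and length as $\la$. No step creates or alters a part at most $r$.

\subsection{The maps $\Phi_r$ and $\Psi_r$ are mutually inverse}

We compute the word of $\mu=\Phi_r(\la)$. For $a\leq d+k$, the entry $N_a$ is the total number of lower rows of length $r+a$ that are present after step (1) or created by a cut. If $a\leq d$, this holds because these rows are never cut. If $a=d+1+i$ with $i<k$, it holds because each of them gives one column of height $d-i>e$, and no other column has this height.

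Consequently, cut $i$ creates $N_{d+1+i}$ rows of length $r+2i+1$ when $i<k$. Cut $k$ creates $n_{d+k+1}$ rows of length $r+2k+1$ and as many columns of height $e$. Since $n_{2k+1}=0$, we obtain
\begin{equation}\label{eq:word}
\begin{cases}
N_{2d+1-h}=c_h&\text{for }1\leq h<e,\\
N_{d+k+1}=c_e+n_{d+k+1},\quad N_{2k+1}=n_{d+k+1},\\
N_{2i+1}=n_{2i+1}+N_{d+1+i}&\text{for }0\leq i<k,\\
N_a=n_a&\text{for }a\leq d+k,\ a\notin\{1,3,\ldots,2k+1\}.
\end{cases}
\end{equation}
For $e=0$, the second line says $N_{2d+1}=0$.

Since $d+1+i>2i+1$ for $i<k$, the system \eqref{eq:word} is triangular, and it determines the word uniquely from the encoding. Given $n_{2k+1}=0$, it is equivalent to \eqref{eq:inv}. Under this equivalence, the inequalities in \eqref{eq:cond} and the inequality $c_e\geq0$ become
$$N_{2i+1}>N_{d+1+i}\quad(0\leq i<k),\qquad N_{2k+1}\leq N_{d+k+1}.$$
These say exactly that $\kappa_r(\mu)=k$. Hence $\Phi_r$ and $\Psi_r$ are inverse bijections between $\M_r^{d,k}$ and $\F_r^{d,k}$, and Theorem \ref{theo:key} follows.\qed

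\section{Bijective proof of Theorem \ref{theo:neg}}\label{sec:neg}

We need the following description of the crank, which comes from \cite{HSY} and is also used in \cite{K23}.

\begin{lem}[Hopkins--Sellers--Yee]\label{lem:HSY}
For $j\geq0$, we have $\nu\in\C_{\geq-j}$ if and only if $\omega(\nu)<d_{j+1}(\nu)+j+1$.
\end{lem}

\begin{proof}
Both conditions hold if $\omega(\nu)=0$. Otherwise let $d=d_{j+1}(\nu)$, so that $\nu_d\geq d+j+1\geq\nu_{d+1}$. If $\omega(\nu)\leq d+j$, then $\eta(\nu)\geq d$ and $\crank(\nu)\geq-j$. If $\omega(\nu)\geq d+j+1$, then $\eta(\nu)\leq d$ and $\crank(\nu)\leq-j-1$.
\end{proof}

The next map is common to both main theorems. For $r\geq1$, set
$$\G_r=\{\rho:\ \omega(\rho)<d_{r-1}(\rho)\}.$$
Let $\mu\in\F_r$, with $\mu\neq\emptyset$ if $r=1$. Put $d=d_r(\mu)$ and $e=d+1$, and perform the Euclidean division
$$\omega(\mu)=eu+v,\qquad 0\leq v<e.$$
Let $\tau$ be the list of the parts $\mu_i>1$ with $i>d$. Define
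\begin{equation}\label{eq:Sigma}
\Sigma_r(\mu)=(\mu_1-1+u,\ \ldots,\ \mu_d-1+u,\ d+r+u,\ \tau,\ 1^v).
\end{equation}
In other words, we shorten the first $d$ rows by one cell, insert a row of length $d+r$, and turn as many ones as possible into columns of height $e$. The first two operations already occur in \cite{K23}. The third one is what brings the number of ones into the range of Lemma \ref{lem:HSY}.

\begin{lem}\label{lem:Sigma}
The map $\Sigma_r$ is a bijection onto $\G_r$, from $\F_r$ if $r\geq2$ and from $\F_1\setminus\{\emptyset\}$ if $r=1$. It increases the weight by $r$, increases $\beta$ by $1$, and preserves the multiplicities of $2,\ldots,r-1$.
\end{lem}

\begin{proof}
Let $\rho$ be the sequence \eqref{eq:Sigma}. Since $\mu_d\geq d+r+1$ and $\mu_{d+1}\leq d+r$, it is a partition with the frame $e\times(d+r)$. As $d+r=e+r-1$, we have $d_{r-1}(\rho)=e$. Also $\rho_e=d+r+u\geq2$, since $\rho_e=1$ would force $r=1$ and $\mu=\emptyset$. Thus $\omega(\rho)=v<e$, so $\rho\in\G_r$, and $\beta(\rho)=\beta(\mu)+1$. The first $d$ parts of $\mu$ and the first $e$ parts of $\rho$ are at least $r$, which gives the claim on multiplicities. The weight changes by $-d+(d+r)+eu-eu=r$.

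Conversely, let $\rho\in\G_r$. Put $e=d_{r-1}(\rho)\geq1$, $d=e-1$, $u=\rho_e-(d+r)\geq0$ and $v=\omega(\rho)<e$. We have $\rho_e\geq2$: otherwise $e=1$ and $\rho_1=1$, which contradicts $v<e$. Let $\tau$ be the list of the parts $\rho_i>1$ with $i>e$, all of which are at most $d+r$. The only possible preimage of $\rho$ is
$$\mu=(\rho_1+1-u,\ \ldots,\ \rho_d+1-u,\ \tau,\ 1^{eu+v}).$$
It satisfies $\mu_d\geq d+r+1$ and $\mu_{d+1}\leq d+r$, so $\mu\in\F_r$ and $d_r(\mu)=d$. If $r=1$, then $\mu\neq\emptyset$ because $\rho_e\geq2$. Finally $\Sigma_r(\mu)=\rho$.
\end{proof}

We now define $\Theta_j(\la)$ for $\la\in\M_j$.
\begin{enumerate}
\item \emph{Suppose that $j+1$ is not a part of $\la$.} Merge the ones of $\la$, in groups of $j+1$, into parts equal to $j+1$, until at most $j$ ones remain. For $j=0$ there are no ones, and $\Theta_0(\la)=\la$.
\item \emph{Suppose that $j+1$ is a part of $\la$.} Then $j+2$ is also a part, because $\mex_j(\la)-j$ is odd. Let $\la^-$ be obtained by deleting one part $j+1$ and one part $j+2$. Let $\Theta_j(\la)$ be $\Sigma_{j+2}(\Phi_{j+2}(\la^-))$ with $j+1$ additional ones.
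\end{enumerate}

\begin{proof}[Proof of Theorem \ref{theo:neg}]
Every partition without a part $j+1$ lies in $\M_j$. Case (1) maps these partitions bijectively onto the partitions $\nu$ with $\omega(\nu)\leq j$. The inverse breaks each part $j+1$ into ones if $j\geq1$, and is the identity if $j=0$. The weight is preserved, and only parts equal to $1$ or $j+1$ are affected.

In case (2) we have $\mex_{j+2}(\la^-)=\mex_j(\la)$, and $\la\mapsto\la^-$ is a bijection onto $\M_{j+2}$. By Theorem \ref{theo:key} and Lemma \ref{lem:Sigma}, $\Sigma_{j+2}\circ\Phi_{j+2}$ is a bijection from $\M_{j+2}$ onto $\G_{j+2}$. Adding ones does not change $d_{j+1}$. So case (2) is a bijection onto the set of partitions $\nu$ with
$$j+1\leq\omega(\nu)<d_{j+1}(\nu)+j+1.$$
By Lemma \ref{lem:HSY}, the images of the two cases form a partition of the set $\C_{\geq-j}$.

It remains to follow the statistics in case (2). The weight changes by $-(2j+3)+(j+2)+(j+1)=0$. No step changes the multiplicities of $2,\ldots,j$. The number of parts greater than $j+1$ drops by one from $\la$ to $\la^-$. It is preserved by $\Phi_{j+2}$, which preserves the length and the parts at most $j+2$. It then rises by one under $\Sigma_{j+2}$, which increases $\beta$ by one and preserves the multiplicities of $2,\ldots,j+1$.
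\end{proof}

\section{Bijective proof of Theorem \ref{theo:main}}\label{sec:main}

For $j=0$ we take $\Upsilon_0=\Theta_0$. Now let $j\geq1$. We pass from $\G_j$ to $\C_{\geq j}$ by a partial conjugation, in the spirit of the pseudo-conjugation of \cite{BG02}.

Let $\rho\in\G_j$. If $\omega(\rho)=0$, set $T_j(\rho)=\rho$. Otherwise let $e=d_{j-1}(\rho)$, so that $\rho$ has the frame $e\times(e+j-1)$. Turn each lower row of length greater than $e$ into a side column of the same size, and replace the rectangle by the rectangle $(e+j-1)\times e$. The result is $T_j(\rho)$. Note that $T_1$ is the identity.

\begin{lem}\label{lem:T}
For $j\geq1$, the map $T_j$ is a weight-preserving bijection from $\G_j$ onto $\C_{\geq j}$, and $\nu=T_j(\rho)$ satisfies $\beta(\rho)=\beta(\nu)+\varepsilon_j(\nu)$.
\end{lem}

\begin{proof}
A partition without ones lies in $\G_j$ if and only if its largest part is at least $j$, that is, if and only if it lies in $\C_{\geq j}$. On these partitions $\varepsilon_j=0$, so the claim holds for them.

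Fix $1\leq v<e$. The partitions $\rho\in\G_j$ with $\omega(\rho)=v$ and $d_{j-1}(\rho)=e$ are the partitions with $v$ ones and the frame $e\times(e+j-1)$. Since $e\geq2$, the ones are lower rows, and $T_j$ leaves them in place. Hence $T_j$ maps these partitions bijectively onto the partitions $\nu$ with $v$ ones and the frame $(e+j-1)\times e$. The inverse turns the side columns of height greater than $e$ back into lower rows.

Having this last frame means $\nu_{e+j-1}\geq e\geq\nu_{e+j}$. As $\nu_{i+j}-i$ is decreasing in $i$, this says that $e$ is the least positive integer with $\nu_{e+j}\leq e$. On the other hand, a partition $\nu$ with $v\geq1$ ones has crank at least $j$ if and only if $\nu_{v+j}>v$, that is, if and only if this least integer exceeds $v$. Taking the union over $v$ and $e$ proves that $T_j$ is a bijection, and it clearly preserves the weight.

For $j=1$ the formula for $\beta$ is trivial. For $j\geq2$, the number of lower rows turned into columns is the number of side columns of $\nu$ of height greater than $e$, which is $\nu_{e+1}-e$. The rectangle gains $j-1$ rows. Thus $\beta(\nu)=\beta(\rho)-(\nu_{e+1}-e)+(j-1)$.
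\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $j\geq1$. For $\la\in\A_j\setminus\{(1)\}$, let $\la\setminus j$ be obtained by deleting one part $j$. This is a bijection onto $\M_j$ if $j\geq2$, and onto $\M_1\setminus\{\emptyset\}$ if $j=1$. Set
$$\rho=\Sigma_j(\Phi_j(\la\setminus j)),\qquad \Upsilon_j(\la)=\nu=T_j(\rho).$$
By Theorem \ref{theo:key} and Lemmas \ref{lem:Sigma} and \ref{lem:T}, $\Upsilon_j$ is a weight-preserving bijection onto $\C_{\geq j}$. Since $j\geq1$, the map $\Phi_j$ preserves the number of ones as well as the length, and so it preserves $\beta$. Therefore
$$\beta(\nu)+\varepsilon_j(\nu)=\beta(\rho)=\beta(\la\setminus j)+1=\beta(\la)+\chi(j=1).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{theo:opt}}\label{sec:opt}

The stated conditions are sufficient by Theorems \ref{theo:main} and \ref{theo:neg}. We prove that they are necessary.

\subsection{The case of crank at least $-j$}

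If $f$ has the same distribution on $\M_j(n)$ and $\C_{\geq-j}(n)$, then it has the same sum over their complements in the set of partitions of $n$. We use only this equality of sums, which is linear in $f$ and holds for the statistics of Theorem \ref{theo:neg}. After subtracting a combination of these statistics, we may assume that $f$ vanishes at $1$, at $2,\ldots,j$ and at $j+2$. We must show that $f=0$.

A partition outside $\M_j$ has a part $j+1$. By Lemma \ref{lem:HSY}, a partition $\nu$ outside $\C_{\geq-j}$ has at least $d_{j+1}(\nu)+j+1$ ones. At weight $j+1$, the two complements are thus $\{(j+1)\}$ and $\{(1^{j+1})\}$, which gives $f(j+1)=0$.

Suppose that $m\geq j+3$ is the least integer with $f(m)\neq0$, and consider the weight $m+j+1$. Outside $\M_j$, exactly one partition has a part at least $m$, namely $(m,j+1)$. Outside $\C_{\geq-j}$ there is none, because such a partition would have $d_{j+1}\geq1$ and hence at least $j+2$ ones. The two sums are $f(m)$ and $0$, a contradiction. This proves (1).

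\subsection{The case of crank at least $1$}

We again use only sums. Subtracting $f(1)|\cdot|+c\beta$ from $f$ and applying Theorem \ref{theo:main}, we may assume that $f(1)=0$ and that $f$ has the same sum over $\A_1(n)$ and $\C_{\geq1}(n)$ for all $n\geq2$. Suppose that $m$ is the least integer with $f(m)\neq0$. The only partition of $m$ with a nonzero value is $(m)$. It lies in $\C_{\geq1}$ but not in $\A_1$, a contradiction. This proves (2) for $j=1$.

\subsection{The case of crank at least $j\geq2$}

Since $\A_j(j)=\C_{\geq j}(j)=\{(j)\}$, we have $c=0$. Subtracting a multiple of the weight, we may assume that $f(1)=0$. We must show that $f=0$.

\begin{lem}\label{lem:bound}
Let $\theta=\max\{f(i)/i:2\leq i\leq j\}$. If $\theta\geq0$, then $f(n)\leq\theta n$ for all $n\geq1$, and $(j-1)\theta\leq f(j)$.
\end{lem}

\begin{proof}
The first bound holds for $n\leq j$. For $n>j$, the partition $(n)\in\C_{\geq j}$ has the same value as some element of $\A_j(n)$, all of whose parts are less than $n$. So the bound follows by induction.

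Choose $z\in\{2,\ldots,j\}$ with $f(z)=\theta z$. The partition $(z^{j+1},1)$ has crank $j$. If $n$ is its weight, then its value is $\theta(n-1)$. Every element of $\A_j(n)$ has value at most $f(j)+\theta(n-j)$, and the second bound follows.
\end{proof}

The lemma applies to $-f$ as well. If $f(j)=0$, it gives $f\leq0$ and $-f\leq0$, and we are done. Otherwise we rescale so that $f(j)=1$, and we look for a contradiction.

If $f(i)\leq0$ for some $2\leq i\leq j$, then the lemma for $-f$ gives $f(j)\leq0$, which is false. The lemma for $f$ gives $f(i)\leq i/(j-1)$. Hence
\begin{equation}\label{eq:range}
0<f(i)\leq1\qquad(2\leq i\leq j).
\end{equation}

Let $t$ be a positive real variable, and give each part $i$ the weight $x_i=t^{f(i)}q^i$, so that $x_1=q$. We compute the generating functions of $\A_j$ and $\C_{\geq j}$ modulo $q^{3j+3}$, after multiplication by $P=\prod_{i\geq2}(1-x_i)$.

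Summing over the values of $\mex_j$, we find for $\A_j$
$$\frac{x_j}{1-q}\left(1-x_{j+1}+x_{j+1}x_{j+2}-\cdots\right)\equiv\frac{x_j-x_jx_{j+1}}{1-q}.$$
We split $\C_{\geq j}$ according to the number of ones.
\begin{itemize}
\item The partitions without ones are those with a part at least $j$. They contribute
$$1-\prod_{i\geq j}(1-x_i)\equiv\sum_{i\geq j}x_i-\sum_{j\leq i<i'}x_ix_{i'}.$$
\item A partition with a single one has $h\geq j+1$ other parts. Subtracting $2$ from each of them leaves a partition with at most $h$ parts. Dropping this bound on the length only adds terms of degree at least $3h+2$ in $q$. The contribution is therefore congruent to
$$P\cdot\frac{qx_2^{j+1}}{1-x_2}\prod_{i\geq3}\frac{1}{1-x_i/x_2}=qx_2^{j+1}R,\qquad\text{where }R=\prod_{i\geq3}\frac{1-x_i}{1-x_i/x_2}.$$
\item A partition with at least two ones has at least $j+2$ parts greater than $2$, and so it does not contribute.
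\end{itemize}
The hypothesis on $f$ thus gives
\begin{equation}\label{eq:cong}
\sum_{i\geq j}x_i+\frac{x_jx_{j+1}}{1-q}+qx_2^{j+1}R\equiv\frac{x_j}{1-q}+\sum_{j\leq i<i'}x_ix_{i'}\pmod{q^{3j+3}}.
\end{equation}

Comparing the coefficients of $q^n$, first for $j\leq n\leq2j$ and then for $n=2j+1,2j+2$, we get $f(n)=1$ for $j\leq n\leq2j+2$. Now let $n=2j+3+s$ with $0\leq s\leq j-1$. There are $\lfloor s/2\rfloor+2$ pairs $j\leq i<i'$ with $i+i'=n$, and all of them have $i'\leq2j+2$. Writing $\alpha=f(2)$ and $R=\sum_sR_sq^s$, we obtain
\begin{equation}\label{eq:s}
t^{f(2j+3+s)}+t^{(j+1)\alpha}R_s=t+\left(\lfloor s/2\rfloor+1\right)t^2\qquad(0\leq s\leq j-1).
\end{equation}
Recall that distinct real powers of $t$ are linearly independent. We have
$$R_0=1,\qquad R_1=t^{f(3)-\alpha},\qquad R_2=t^{2(f(3)-\alpha)}+t^{f(4)-\alpha}.$$
\begin{itemize}
\item For $s=0$, \eqref{eq:s} gives $(j+1)\alpha\in\{1,2\}$. Hence $\alpha<1=f(j)$, and so $j\geq3$.
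\item For $s=1$, it shows that $f(3)-\alpha$ is an integer. By \eqref{eq:range}, $f(3)=\alpha$, and so $j\geq4$.
\item For $s=2$, it gives $f(4)=\alpha$ in the same way. Then $R_2=2$, which forces $(j+1)\alpha=2$.
\end{itemize}

We now show by induction that $f(i)=f(i-2)+\alpha$ for $5\leq i\leq j$. Put $s=i-2$. We have $x_3/x_2=q$ and $x_4/x_2=q^2$, and the induction hypothesis gives $x_{i'}/x_2=x_{i'-2}$ for $5\leq i'<i$. The product $R$ therefore telescopes:
$$R\equiv\frac{1-x_{i-2}}{(1-q)(1-q^2)(1-x_i/x_2)}\pmod{q^{s+1}}.$$
Thus $R_s=\lfloor s/2\rfloor+1+t^{f(i)-\alpha}-t^{f(i-2)}$, and \eqref{eq:s} becomes
$$t^{f(2j+3+s)}+t^{2-\alpha+f(i)}=t+t^{2+f(i-2)}.$$
Since $2-\alpha+f(i)>1$, we must have $2-\alpha+f(i)=2+f(i-2)$, as claimed. It follows that
$$f(j)=\left(\lceil j/2\rceil-1\right)\alpha\leq\frac{j-1}{j+1}<1.$$
This contradicts $f(j)=1$ and completes the proof of Theorem \ref{theo:opt}.\qed

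\section{Conclusion}\label{sec:conclusion}

For $j\geq1$, the complete bijection from $\A_j\setminus\{(1)\}$ to $\C_{\geq j}$ deletes a part $j$ and then applies $T_j\circ\Sigma_j\circ\Phi_j$. For $j=0$, it fixes the partitions without ones. On the other partitions, it deletes a $1$ and a $2$, applies $\Sigma_2\circ\Phi_2$, and puts the $1$ back.

\begin{ex}
The eight partitions of $9$ without ones are fixed by $\Upsilon_0$. The table gives the images of the other eight partitions of $9$ with odd mex.
$$
\begin{array}{|c|c|c|c|c|}
\hline
\la&\Phi_2(\la^-)&\nu=\Upsilon_0(\la)&\crank(\nu)&\beta(\la)=\beta(\nu)\\
\hline\hline
(2,1^7)&(1^6)&(8,1)&0&1\\
\hline
(6,2,1)&(6)&(5,3,1)&1&2\\
(5,2,1,1)&(5,1)&(4,3,1,1)&0&2\\
(4,2,1^3)&(4,1,1)&(4,4,1)&1&2\\
(2,2,1^5)&(2,1^4)&(6,2,1)&1&2\\
\hline
(4,2,2,1)&(4,2)&(3,3,2,1)&2&3\\
(2^3,1^3)&(2,2,1,1)&(4,2,2,1)&2&3\\
\hline
(2^4,1)&(2^3)&(2^4,1)&3&4\\
\hline
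\end{array}
$$
\end{ex}

\begin{ex}
Let $j=3$ and $\la=(11,8,7,7,5,5,4,3,2,2,1)$, so that $\beta(\la)=10$. Deleting the part $3$ and applying $\Phi_3$, $\Sigma_3$ and $T_3$ in turn gives
$$(12,9,9,5,4^3,2,2,1),\qquad(11,8,8,6,5,4^3,2,2,1),\qquad\nu=(10,7,7,5,5,4^4,2,2,1).$$
Here $\crank(\nu)=10$ and $\beta(\nu)=11$. In Definition \ref{def:eps} we have $e=4$, and $\varepsilon_3(\nu)=-1$.
\end{ex}

The same maps address two questions from \cite[Section 5]{HS24}.

\begin{rem}
Hopkins and Sellers asked for a transformation of Ferrers diagrams from $\C_{\geq-j}(n)$ to $\C_{\geq j}(n+j)$. Let $j\geq1$ and $n\geq1$. A partition $\nu\in\C_{\geq-j}(n)$ has the frame $e\times(e+j+1)$ with $e=d_{j+1}(\nu)$, and it has fewer than $e+j+1$ ones by Lemma \ref{lem:HSY}. Break each lower row of length $e+j+1$ into ones. This gives a partition in $\F_j(n)$ with $d_j=e$. Dividing its number of ones by $e+j+1$ reverses the operation, so we have a bijection onto $\F_j(n)$. Composing it with $T_j\circ\Sigma_j$ gives the required transformation.
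\end{rem}

\begin{rem}
They also asked for refinements of the partitions counted by generalized fixed points, in analogy with the splitting of odd mex modulo $4$. The set $\F_r$ consists of the partitions without an $r$-fixed point, and Theorem \ref{theo:key} refines it by the exact value of the mex:
$$\sum_{\mu\in\F_r,\ \kappa_r(\mu)=k}q^{|\mu|}=\frac{q^{k(2k+2r+1)}\left(1-q^{r+2k+1}\right)}{\prod_{i\geq1}(1-q^i)}.$$
In particular, the parity of $\kappa_0$ corresponds to an odd mex being $1$ or $3$ modulo $4$.
\end{rem}

\end{document}
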